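\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}

\title{A bimeromorphic mapping with infinite dynamical degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension $k\geq 17$ we construct a compact complex manifold with a bimeromorphic self-mapping whose dynamical degrees $d_7,\ldots,d_{k-7}$ are infinite. This gives a negative answer to a question of Vu and shows that the finiteness theorem of Dinh and Sibony does not extend to general non-K\"ahler manifolds. The manifold is obtained by a blowup from a quotient of Kato type, and the mapping is induced by a lacunary series.
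\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Dynamical degrees measure the complexity of a meromorphic self-mapping. On compact K\"ahler manifolds they are finite, and much of complex dynamics in several variables rests on this fact. In this paper we show that on general compact complex manifolds they can be infinite.

Let $X$ be a compact complex manifold of dimension $k$ with a Hermitian form $\omega$, and let $f\colon X\dashrightarrow X$ be a dominant meromorphic mapping. For $0\leq q\leq k$ set
\[
\deg_q(f)=\int_X f^*\omega^q\wedge\omega^{k-q},\qquad
d_q(f)=\limsup_{n\to\infty}\,\deg_q(f^n)^{1/n}.
\]
The integral is taken over the set where $f$ is holomorphic. It is finite, being the integral of a smooth form over the graph of $f$. The number $d_q(f)$ does not depend on $\omega$ and is called the $q$th \emph{dynamical degree} of $f$. The \emph{algebraic entropy} of $f$ is $\max_q\log d_q(f)$.

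The dynamical degrees are clearly finite if $f$ is holomorphic. They are finite if $X$ is K\"ahler by a theorem of Dinh and Sibony \cite{DS04,DS05}, and if $k=2$ by a theorem of Vu \cite[Theorem~1.2]{Vu1}. In the introductions of \cite{Vu1} and \cite{Vu2}, Vu raises the question whether they are finite for every $X$. Our main result is that they are not.

\begin{theorem}\label{main}
For every $k\geq 17$ there are a compact complex manifold $X$ of dimension $k$ and a bimeromorphic mapping $f\colon X\dashrightarrow X$ such that
\[
d_q(f)=\infty,\qquad 7\leq q\leq k-7.
\]
More precisely, there is a constant $c>0$ such that, for these $q$,
\begin{equation}\label{growth1}
\deg_q(f^n)\geq \exp(c\,n\log n)
\end{equation}
for all sufficiently large primes $n$, and
\begin{equation}\label{growth2}
\deg_q(f^n)\geq \exp(c\,n^{3/2})
\end{equation}
for infinitely many primes $n$.
\end{theorem}

In particular, $f$ has infinite algebraic entropy. We have not tried to optimize the numbers $17$ and $7$, and we make no claim about the topological entropy of $f$.

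In the K\"ahler case, finiteness comes from the fact that a meromorphic mapping increases the mass of a positive closed current by at most a constant factor. Theorem~\ref{main} shows that this estimate fails on general compact manifolds.

\begin{corollary}\label{cor}
There are a compact complex manifold $Z$, a bimeromorphic mapping $\varphi\colon Z\dashrightarrow Z$, and a positive closed current $\mu$ on $Z$ such that $(\varphi|_{Z'})^*\mu$ has infinite mass, where $Z'\subset Z$ is a dense Zariski open set on which $\varphi$ is an open embedding.
\end{corollary}

\smallskip

Let us describe the construction. Suppose that a self-mapping $g$ of a manifold $Y$ is given in suitable coordinates by
\[
(w,x,z,v)\mapsto \Big(w,\,x,\,xz,\,v+\sum_{j\geq 0}z_jP_j(w,x)\Big).
\]
Here $x$ and $z$ are points in an algebraic torus, $z\mapsto z_j$ is a sequence of characters of that torus, and $v$ and the $P_j$ take values in $\C^2$. The iterate $g^n$ then adds to $v$ the series
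\[
\sum_{j\geq 0}\big(1+x_j+\cdots+x_j^{n-1}\big)z_jP_j(w,x).
\]
If $x$ is an $n$-torsion point, then only the terms with $x_j=1$ survive. We will arrange that the first such index $J$ is much larger than $n$, and that the quotient of the two components of $P_J$ is a Laurent monomial in $w$ with an exponent of size at least $2^J$. The term $P_J$ is extremely small and has little effect on volumes in $Y$. But when we blow up $\{z=\one,\,v=0\}\times\{0\}$ in $Y\times\PP^1$, it is the quotient of the two components that matters. As a result, the graph of the $n$th iterate has at least $2^J$ sheets over a polydisc whose volume is only polynomially small in $n$.

The main difficulty is to realize such a series on a compact manifold. We find a birational contraction $\Gamma$ of an affine cone that commutes with the mapping above, and we let $Y$ be a compactified space of $\Gamma$-orbits. The reason why the two mappings commute is that $\Gamma$ has a pole along $x_0=1$ that matches the geometric sum $(x_0^n-1)/(x_0-1)$; see \eqref{Gamma} and \eqref{key} below.

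\smallskip

We now mention some related works. For rational mappings of projective space, dynamical degrees were studied by Russakovskii and Shiffman \cite{RS}, and their relation to entropy goes back to Gromov \cite{Gromov}. The finiteness theorem in \cite{DS04} relies on a regularization of positive closed currents on K\"ahler manifolds. On non-K\"ahler manifolds, Vu \cite{Vu1} extended the theory of density currents and applied it to dynamics, and in \cite{Vu2} he constructed an equilibrium measure when $d_k>d_{k-1}$. For blowups of non-compact manifolds, the phenomenon in Corollary~\ref{cor} was found by M\'eo \cite{Meo}. Xia and Zhang \cite{XZ} recently showed that the Monge--Amp\`ere masses of smooth $\omega$-plurisubharmonic functions are unbounded on a Hopf threefold. Theorem~\ref{main} is another instance where masses escape cohomological control, but the methods are different.

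The passage from a contracting germ to a compact manifold is due to Kato \cite{Kato}; see also Dloussky \cite{Dl}. Higher-dimensional examples coming from monomial germs are studied in \cite{IOP}, and the construction over singular surface germs in \cite{FFR,Ru}. We use a variant for affine cones, for which we give complete proofs. Rapidly convergent series were used by Cornalba and Shiffman \cite{CS} to violate B\'ezout-type estimates. In local dynamics, Gignac \cite{Gignac} used suitably chosen power series to get arbitrarily fast growth of intersection multiplicities.

In Section~\ref{sec:kato} we construct the quotient manifolds and show that invariant subvarieties and commuting mappings descend to them. The contraction $\Gamma$ and the mapping $g$ are defined in Section~\ref{sec:maps}. In Section~\ref{sec:degrees} we estimate the degrees and prove Theorem~\ref{main}. Section~\ref{sec:currents} contains the proof of Corollary~\ref{cor}.

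\section{Preliminaries and Kato quotients}\label{sec:kato}

Compact manifolds are assumed to be connected, and $|\cdot|$ denotes the maximum norm. A meromorphic mapping $Y\dashrightarrow Y$ of a compact manifold is given by its graph, an irreducible analytic subset of $Y\times Y$ whose first projection is a modification. We will use the following two theorems.

\smallskip

\noindent\emph{Nagata's theorem} (see \cite{Conrad}): A morphism of separated irreducible algebraic varieties factors as a dense open immersion followed by a proper morphism.

\smallskip

\noindent\emph{Hironaka's theorem} (see \cite{Hironaka,BM}): An algebraic variety, or a compact reduced complex space, has a proper modification by a smooth one that is an isomorphism over the regular locus.

\subsection{The quotient manifold}
Let $C\subset\C^N$ be the affine cone over a projective manifold of positive dimension. Then $C$ is irreducible and $C\setminus\{0\}$ is smooth.

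\begin{definition}\label{katodef}
A non-constant algebraic morphism $\Gamma\colon C\to C$ is a \emph{Kato contraction} if it maps $C\setminus\Gamma^{-1}(0)$ isomorphically onto a Zariski open subset of $C$, and there is an $r>0$ such that
\begin{equation}\label{contr}
|\Gamma(p)|\leq |p|/2\quad\text{for } p\in B:=\{p\in C:\ |p|<r\}.
\end{equation}
\end{definition}

Fix such $\Gamma$ and $B$. For each $j\geq 0$ the set $\{\Gamma^j\neq 0\}$ is Zariski open and dense in $C$, and $\Gamma^j$ is an open embedding there. Let
\[
\Omega=\{p\in C:\ \Gamma^j(p)\neq 0\text{ for all } j\geq 0,\ \ \Gamma^j(p)\to 0\},\qquad B^*=B\cap\Omega.
\]
By Baire's theorem, $B^*$ is dense in $B$.

\begin{lemma}\label{data}
There are an irreducible algebraic variety $\widetilde C$, a proper morphism $\pi\colon\widetilde C\to C$ that is an isomorphism over $C\setminus\{0\}$, and an open immersion $\sigma\colon C\to\widetilde C$, such that $\pi\circ\sigma=\Gamma$ and $\widetilde C$ is smooth outside the point $o:=\sigma(0)$.
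\end{lemma}

\begin{proof}
Glue $C$ and $C\setminus\{0\}$ by identifying $p\in C\setminus\Gamma^{-1}(0)$ in the first piece with $\Gamma(p)$ in the second. The graph of this identification is the intersection of the graph of $\Gamma$ with $C\times(C\setminus\{0\})$, so it is closed in that product. Hence the result is a separated irreducible variety $C'$. There is a morphism $C'\to C$ that equals $\Gamma$ on the first piece and the inclusion on the second.

By Nagata's theorem, $C'$ is a dense open subset of a variety $\widetilde C$ to which this morphism extends as a proper morphism $\pi$. Let $\sigma$ be the inclusion of the first piece. The second piece is the image of a section of $\pi$ over $C\setminus\{0\}$. It is thus both closed and dense in $\pi^{-1}(C\setminus\{0\})$, and so $\pi$ is an isomorphism over $C\setminus\{0\}$. Finally, since $C'\setminus\{o\}$ is smooth, we can resolve the singularities of $\widetilde C\setminus\{o\}$ without changing $C'$.
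\end{proof}

Let $W=\pi^{-1}(B)\setminus\{o\}$. This is a manifold, and we identify $B\setminus\{0\}$ with a dense open subset of it. In particular $W$ is connected. The holomorphic mapping $\tau=\sigma\circ\pi$ takes $\pi^{-1}(B)$ into itself and fixes $o$.

\begin{proposition}\label{quotient}
There are a compact complex manifold $Y$ and a surjective local biholomorphism $\kappa\colon W\to Y$ such that $\kappa(p)=\kappa(p')$ if and only if $p'=\tau^j(p)$ or $p=\tau^j(p')$ for some $j\geq 0$. For $p,p'\in B\setminus\{0\}$ this means that $p'=\Gamma^j(p)$ or $p=\Gamma^j(p')$.
\end{proposition}

We call $Y$ a \emph{Kato quotient} of $\Gamma$.

\begin{proof}
For $j\geq1$ we have $\tau^j=\sigma\circ\Gamma^{j-1}\circ\pi$. Hence $\tau^j$ is an open embedding on $\{p\in W:\ \tau^j(p)\neq o\}$. It follows that the relation in the statement is an equivalence relation on $W$, and that the quotient mapping $\kappa\colon W\to Y$ is open. Moreover, $\tau^j\to o$ uniformly by \eqref{contr}. For each compact $K\subset W$ we thus have
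\begin{equation}\label{escape}
\tau^j(W)\cap K=\emptyset\quad\text{for all large } j.
\end{equation}
Therefore the equivalence relation is a locally finite union of closed subsets of $W\times W$, and so $Y$ is Hausdorff. By \eqref{escape}, $\tau$ has no periodic points in $W$, and each point of $W$ has a neighborhood $V$ with $\tau^j(V)\cap V=\emptyset$ for all $j\geq1$. Thus $\kappa$ is a local homeomorphism. Its transition mappings are locally iterates of $\tau$ or their inverses, so $Y$ is a complex manifold.

To see that $Y$ is compact, let $B'=\{p\in C:\ |p|<r/2\}$. The set $K=\pi^{-1}(\overline{B'})\setminus\sigma(B')$ is a compact subset of $W$, and we claim that it meets every equivalence class. Let $p\in W$. If $\pi(p)\notin\overline{B'}$, then $\tau(p)\in W\cap\pi^{-1}(B')$, so we can assume that $\pi(p)\in\overline{B'}$. If $p\notin K$, then $p=\tau(p_1)$ for some $p_1\in B'\setminus\{0\}$. If $p_1\notin K$, then $p_1=\tau(p_2)$ for some $p_2\in B'\setminus\{0\}$, and so on. Since $p_i=\Gamma(p_{i+1})$ we have $|p_{i+1}|\geq 2|p_i|$. The process therefore stops at a point of $K$.

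The last statement follows since $\pi\circ\tau^j=\Gamma^j\circ\pi$.
\end{proof}

\subsection{Descent of subvarieties and mappings}

\begin{lemma}\label{subvar}
Let $A\subset C$ be an irreducible algebraic subvariety such that $\Gamma(A)\subset A$ and $\Gamma(A)\neq\{0\}$. Then there is an analytic subset $A_Y\subset Y$ such that, for $p\in B\setminus\{0\}$, we have $\kappa(p)\in A_Y$ if and only if $p\in A$.
\end{lemma}

\begin{proof}
Let $\widetilde A$ be the closure of $A\setminus\{0\}$ in $\widetilde C$. The set $A'=A\setminus\Gamma^{-1}(0)$ is dense in $A$. Its image $\sigma(A')=\Gamma(A')$ is a locally closed subvariety of $A\setminus\{0\}$ of full dimension, so it is dense in $\widetilde A$. Since $\sigma$ is an open immersion, it follows that $\sigma^{-1}(\widetilde A)=A$. For $p\in B\setminus\{0\}$ we thus have $\tau(p)\in\widetilde A$ if and only if $p\in\widetilde A$. Hence the analytic set $\widetilde A\cap W$ is a union of fibers of $\kappa$, and we let $A_Y$ be its image.
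\end{proof}

\begin{proposition}\label{descent}
Let $\Phi_+,\Phi_-\colon B\to B$ be holomorphic mappings that commute with $\Gamma$ and satisfy
\[
\Phi_+\circ\Phi_-=\Phi_-\circ\Phi_+=\Gamma^2 .
\]
Then $\Phi_\pm(B^*)\subset B^*$, and there is a bimeromorphic mapping $g\colon Y\dashrightarrow Y$ that is holomorphic at each point of $\kappa(B^*)$ and satisfies $g\circ\kappa=\kappa\circ\Phi_+$ on $B^*$.
\end{proposition}

\begin{proof}
Since $0$ is the only fixed point of $\Gamma$ in $B$, we have $\Phi_\pm(0)=0$. For $b\geq 0$, the identity $\Phi_\mp\circ\Gamma^b\circ\Phi_\pm=\Gamma^{b+2}$ then shows that $\Gamma^b\circ\Phi_\pm$ is injective and non-zero on $B\cap\{\Gamma^{b+2}\neq0\}$. Hence it is an open embedding there. In particular, $\Phi_\pm(B^*)\subset B^*$.

Let
\[
E=\big\{\big(\kappa(p),\kappa(\Phi_+(p))\big):\ p\in B^*\big\}\subset Y\times Y.
\]
We will show that $\overline E$ is the graph of a meromorphic mapping. Notice that $B^*$ is a union of fibers of $\kappa$. Since $\Phi_+$ commutes with $\Gamma$, the preimage of $E$ in $W\times W$ is therefore the union of the sets
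\[
E_j=\{(p,p')\in B^*\times B^*:\ \Gamma^a(p')=\Gamma^b(\Phi_+(p))\},\qquad j\in\Z,
\]
where $a=\max(-j,0)$ and $b=\max(j,0)$. Let
\[
Z_j=\{(p,p')\in W\times W:\ \Gamma^a(\pi(p'))=\Gamma^b(\Phi_+(\pi(p))),\ \ \Gamma^{b+2}(\pi(p))\neq0\}.
\]
This is a difference of two analytic subsets of $W\times W$, so its closure is analytic. Near each of its points, $Z_j$ is the graph of a local biholomorphism. Moreover,
\begin{equation}\label{fibers}
\overline{Z_j}\cap(B^*\times W)=Z_j\cap(B^*\times W)=E_j.
\end{equation}
Since $B^*$ is dense in $W$, it follows that $\overline{E_j}=\overline{Z_j}$.

The family $\{E_j\}$ is locally finite in $W\times W$. Indeed, let $(p,p')\in E_j$. If $j\geq0$, then $p'\in\tau^j(W)$. If $j=-a\leq-2$, then applying $\Phi_-$ gives $\Gamma^a(\Phi_-(p'))=\Gamma^2(p)$, and so $p=\Gamma^{a-2}(\Phi_-(p'))\in\tau^{a-2}(W)$. Local finiteness thus follows from \eqref{escape}.

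Since $\kappa\times\kappa$ is open, the preimage of $\overline E$ is $\bigcup_j\overline{Z_j}$. Hence $\overline E$ is analytic of pure dimension $\dim Y$, and the first projection maps each of its irreducible components onto $Y$. This projection is a finite covering over a dense open subset of $Y$. By \eqref{fibers}, its fiber over each point of the dense set $\kappa(B^*)$ is a single point. The covering thus has one sheet, and $\overline E$ is the graph of a meromorphic mapping $g$.

Near each point of $\kappa(B^*)$, the mapping $g$ coincides with a branch of the local biholomorphism $\kappa\circ\Phi_+\circ\kappa^{-1}$. In the same way, $\Phi_-$ induces a meromorphic mapping. It is inverse to $g$ since $\kappa\circ\Gamma^2=\kappa$ on $B^*$.
\end{proof}

\section{Two commuting mappings}\label{sec:maps}

\subsection{A torus automorphism with long return times}
Let $\T=(\C^*)^5$, with coordinates $x=(x_0,\ldots,x_4)$ and unit element $\one$. Products and powers in $\T$ are taken componentwise. Define characters $x_j$ of $\T$ for all $j\in\Z$ by the recursion
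\begin{equation}\label{rec}
x_{j+5}=x_j\,x_{j+1}^{-10}\,x_{j+2}^{25}\,x_{j+3}^{-25}\,x_{j+4}^{10}.
\end{equation}
Then $\gamma(x)=(x_1,\ldots,x_5)$ is a group automorphism of $\T$, and $x_j\circ\gamma=x_{j+1}$.

Consider the Fibonacci numbers of even index, given by $F_0=0$, $F_2=1$, and $F_{2j+2}=3F_{2j}-F_{2j-2}$. If $\lambda$ is a root of $t^2-3t+1$, then
\begin{equation}\label{binet}
F_{2j}=\frac{\lambda^j-\lambda^{-j}}{\lambda-\lambda^{-1}}.
\end{equation}
If $n>5$ is a prime, the same formula holds in the field with $n^2$ elements. Let $\rho(n)$ be the multiplicative order of $\lambda^2$ in that field. Then $\rho(n)$ is prime to $n$, and $n$ divides $F_{2j}$ if and only if $\rho(n)$ divides $j$.

\begin{lemma}\label{arith}
Let $n>5$ be a prime and let $J=n\rho(n)-1$.
\begin{itemize}
\item[(a)] There is a point $\xi\in\T$ such that $\xi^n=\one$, $\xi_j\neq1$ for $0\leq j<J$, and $\xi_J=1$.
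\item[(b)] We have $\rho(n)\geq\log n/\log 3$. Moreover, there is a $c>0$ such that $\rho(n)\geq c\sqrt n$ for infinitely many primes $n$.
\end{itemize}
\end{lemma}

\begin{proof}
(a): Let $\nu$ be an integer that is not a square modulo $n$, and set $e_j=j^2-\nu F_{2j}^2$. By \eqref{binet}, $F_{2j}^2=(\lambda^{2j}+\lambda^{-2j}-2)/5$. Hence $e_j$ satisfies the linear recursion with characteristic polynomial
\[
(t-1)^3(t^2-7t+1)=t^5-10t^4+25t^3-25t^2+10t-1.
\]
The numbers $\xi_j=\exp(2\pi i\,e_{j+1}/n)$ therefore satisfy \eqref{rec}, and they define a point $\xi\in\T$ with $\xi^n=\one$. By the choice of $\nu$, the prime $n$ divides $e_j$ if and only if it divides both $j$ and $F_{2j}$. This happens if and only if $n\rho(n)$ divides $j$.

(b): For $j\geq1$ we have $0<F_{2j}\leq3^j$. Since $n$ divides $F_{2\rho(n)}$, the first inequality follows. For large $R$, choose a prime $n\in(5,R]$ for which $\rho(n)$ is maximal. Every prime in $(5,R]$ then divides the product $F_2F_4\cdots F_{2\rho(n)}$, which is at most $3^{\rho(n)^2}$. By Chebyshev's estimate, the product of these primes is at least $e^{c'R}$ for some absolute constant $c'>0$. Hence $\rho(n)\geq c\sqrt R\geq c\sqrt n$. Letting $R\to\infty$ we get infinitely many such $n$.
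\end{proof}

\subsection{The contraction}
Consider the $16$-dimensional variety
\[
O=(\C^*)^4\times\T\times\T\times\C^2
\]
with coordinates $(w,x,z,v)$, where $w=(w_1,\ldots,w_4)$ and $v=(v_1,v_2)$. Let $\chi$ run through the Laurent monomials in $x_0,\ldots,x_4,z_0,\ldots,z_4,v_1,v_2$ in which each $x_j$ and each $z_j$ has exponent $-1$, $0$, or $1$, and each $v_j$ has exponent $0$ or $1$. The functions $w_i\chi$ embed $O$ in some $\C^N$. The closure $C$ of the image is the affine cone over a Segre--Veronese embedding of $\PP^3\times(\PP^1)^{12}$. Taking $\chi=1$ we see that the $w_i$ are among the coordinates of $\C^N$, and
\begin{equation}\label{principal}
O=\{p\in C:\ \Delta(p)\neq0\},\qquad \Delta:=w_1w_2w_3w_4.
\end{equation}

For a positive integer $m\equiv1 \pmod 3$ let
\[
L=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad
M=\frac12\begin{pmatrix}L^m+L&L^m-L\\L^m-L&L^m+L\end{pmatrix}.
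\]
Since $L^3$ is the identity modulo $2$, the matrix $M$ has integer entries. They all tend to $\infty$ with $m$, and $\det M=\det L^m\det L=1$. Let $M_1,\ldots,M_4$ be the rows of $M$, and let $w^M=(w^{M_1},\ldots,w^{M_4})$ be the corresponding monomial automorphism of $(\C^*)^4$. If $y(w)=(w_1/w_3,\,w_2/w_4)$, then
\begin{equation}\label{yL}
y(t\,w^M)=y(w)^L,\qquad t\in\C^*.
\end{equation}

Set $P(w)=(w_1,w_3)$. On $O'=O\cap\{x_0\neq1\}$ we define
\begin{equation}\label{Gamma}
\Gamma(w,x,z,v)=\Big((x_0-1)^3w^M,\ \gamma(x),\ \gamma(z),\ v-\frac{z_0-1}{x_0-1}P(w)\Big).
\end{equation}
Solving successively for $x$, $z$, $w$, and $v$ shows that $\Gamma$ is an isomorphism of $O'$ onto $O\cap\{x_{-1}\neq1\}$. For $\epsilon\in\{-1,0,1\}$, $p=(w,x,z,v)\in O'$, and $\eta\in\C^2$ we also let
\[
\Theta_\epsilon(p,\eta)=\Gamma(w,\,x,\,x^\epsilon z,\,v+\eta).
\]

\begin{lemma}\label{extend}
If $m$ is large enough, then each $\Theta_\epsilon$ extends to a morphism $C\times\C^2\to C$ that vanishes when $p\notin O'$. Moreover, there is a constant $c_0$ such that
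\begin{equation}\label{quad}
|\Theta_\epsilon(p,\eta)|\leq c_0|p|^2,\qquad |p|\leq1,\ |\eta|\leq1.
\end{equation}
In particular, $\Gamma=\Theta_0(\cdot,0)$ extends to a Kato contraction of $C$ with $\Gamma^{-1}(0)=C\setminus O'$.
\end{lemma}

\begin{proof}
The coordinate $w_i\chi$ of $\Theta_\epsilon$ equals $w^{M_i}\Lambda$, where $\Lambda=(x_0-1)^3\,(\chi\circ\Theta_\epsilon)$. Since $\chi$ has degree at most $2$ in $v$, the function $\Lambda$ is regular on $O\times\C^2$ and vanishes where $x_0=1$. Since $\chi$ does not involve $w$, the function $\Lambda$ does not depend on $m$.

There are only finitely many such $\Lambda$. By \eqref{principal} there is thus an $\ell$, independent of $m$, such that all the $\Delta^\ell\Lambda$ are regular on $C\times\C^2$. If all entries of $M$ are larger than $\ell$, then $w^{M_i}\Lambda$ is $\Delta$ times a regular function on $C\times\C^2$. Since $\Delta$ vanishes on $C\setminus O$ and $|\Delta(p)|\leq|p|^4$, the lemma follows.
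\end{proof}

From now on we fix such an $m$. We also fix $0<r\leq1/2$ with $c_0r\leq1/2$, and we let $B$, $\Omega$, $B^*$, $Y$, and $\kappa$ be as in Section~\ref{sec:kato}. Then $\dim Y=16$ and $\Omega\subset O'$.

Let $A$ be the closure in $C$ of $\{z=\one,\ v=0\}\subset O$. By \eqref{Gamma} it satisfies the hypotheses of Lemma~\ref{subvar}, so it defines a proper analytic subset $A_Y\subset Y$.

\subsection{The lacunary series}
Define $w^{(j)}=w^{(j)}(w,x)\in\C^4$ by
\begin{equation}\label{wj}
w^{(0)}=w,\qquad w^{(j+1)}=(x_j-1)^3\big(w^{(j)}\big)^M.
\end{equation}
If $\chi$ does not involve $v$, then the coordinate $w_i\chi$ of $\Gamma^j(w,x,z,v)$ is $w_i^{(j)}\chi(\gamma^j(x),\gamma^j(z))$. This is clear on a dense subset of $O$, and hence holds on $O$ by continuity.

For $n\in\Z$ let $[n]_t$ be the Laurent polynomial $(t^n-1)/(t-1)$. At the points of $O$ where the series converges, we set
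\begin{equation}\label{Hn}
H_n(w,x,z)=\sum_{j=0}^\infty[n]_{x_j}\,z_j\,P(w^{(j)}),\qquad
G_n(w,x,z,v)=\big(w,\,x,\,x^nz,\,v+H_n(w,x,z)\big).
\end{equation}
Since $[1]_t=1$ and $[-1]_t=-t^{-1}$, we have
\[
H_{\pm1}=\sum_{j=0}^\infty h_\pm\circ\Gamma^j,\qquad h_+=z_0P(w),\quad h_-=-x_0^{-1}z_0P(w).
\]
Up to sign, the components of $h_\pm$ are coordinates of $\C^N$. By \eqref{contr}, these two series therefore converge on $\Omega$, and they define holomorphic mappings $B\to\C^2$ with
\begin{equation}\label{Hbound}
|H_{\pm1}(p)|\leq2|p|\leq1,\qquad p\in B.
\end{equation}
By \eqref{quad} and \eqref{Hbound},
\[
\Phi_\pm(p):=\Theta_{\pm1}\big(p,H_{\pm1}(p)\big)
\]
defines holomorphic mappings $\Phi_\pm\colon B\to B$. On $B^*$ we have $\Phi_\pm=\Gamma\circ G_{\pm1}$.

\begin{proposition}\label{g}
The mapping $G_1$ is a bijection of $\Omega$ that commutes with $\Gamma$, and $G_1^n=G_n$ on $\Omega$ for all $n\in\Z$. There is a bimeromorphic mapping $g\colon Y\dashrightarrow Y$ with the following property: If $n\geq1$, $p\in B^*$, and $G_n(p)\in B$, then $g^n$ is holomorphic at $\kappa(p)$ and
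\begin{equation}\label{gn}
g^n(\kappa(p))=\kappa(G_n(p)).
\end{equation}
\end{proposition}

\begin{proof}
For $n=\pm1$ we have on $\Omega$ that
\begin{equation}\label{key}
\frac{x_0^nz_0-1}{x_0-1}=[n]_{x_0}z_0+\frac{z_0-1}{x_0-1},\qquad
H_n=[n]_{x_0}z_0P(w)+H_n\circ\Gamma.
\end{equation}
Hence the $v$-component of $\Gamma\circ G_n$ is
\[
v+H_n-\frac{x_0^nz_0-1}{x_0-1}P(w)=v-\frac{z_0-1}{x_0-1}P(w)+H_n\circ\Gamma,
\]
which is the $v$-component of $G_n\circ\Gamma$. The other components agree since $G_n$ fixes $w$ and $x$, and $\gamma$ is a homomorphism. Thus $\Gamma\circ G_{\pm1}=G_{\pm1}\circ\Gamma$ on $\Omega$.

Let $p\in\Omega$. The points $\Gamma^j(G_{\pm1}(p))=G_{\pm1}(\Gamma^j(p))$ are in $O$, so they are non-zero. For large $j$ we have $\Gamma^{j+1}(G_{\pm1}(p))=\Phi_\pm(\Gamma^j(p))\in B$. Hence $G_{\pm1}(p)\in\Omega$. The identity $[n]_t+t^n[\pm1]_t=[n\pm1]_t$ now shows by induction that each $H_n$ converges on $\Omega$ and that $G_{\pm1}\circ G_n=G_{n\pm1}$. Since $G_0=\id$, the first statement follows.

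It follows that $\Phi_\pm$ satisfy the identities in Proposition~\ref{descent} on $B^*$, and thus on $B$ by continuity. Let $g$ be the mapping given by that proposition. If $p\in B^*$, then $g^n$ is holomorphic at $\kappa(p)$ and
\[
g^n(\kappa(p))=\kappa(\Phi_+^n(p))=\kappa\big(\Gamma^n(G_n(p))\big).
\]
If $G_n(p)\in B$, the right-hand side equals $\kappa(G_n(p))$.
\end{proof}

\begin{remark}
Formally, the expression $v-\sum_{j\geq0}\frac{z_j-1}{x_j-1}P(w^{(j)})$ is invariant under both $\Gamma$ and $G_1$. This is one way to understand why they commute. It does not give a change of coordinates, since its terms have poles along the infinitely many hypersurfaces $x_j=1$. These poles cancel in \eqref{Hn}.
\end{remark}

\section{The degrees of the iterates}\label{sec:degrees}

\subsection{The manifold and a chart}
Let $X$ be obtained by blowing up the reduced subspace $A_Y\times\{0\}$ of $Y\times\PP^1$ and then resolving the singularities by Hironaka's theorem. Then $X$ is a compact manifold of dimension $17$. Let $f\colon X\dashrightarrow X$ be the bimeromorphic mapping induced by $g\times\id_{\PP^1}$.

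All our estimates take place in a single chart. For $\delta>0$ let $D\subset O$ be defined by
\[
\delta/4<|w_i|<4\delta\quad(1\leq i\leq4),\qquad
1/2<|x_j|,|z_j|<2\quad(0\leq j\leq4),\qquad |v|<1.
\]
On $\overline D$ we have $\delta/4\leq|p|\leq2^{12}\delta$. By \eqref{quad} we can fix $\delta$ so small that $\overline D\subset B$ and $|\Gamma^j(p)|<\delta/4$ for all $p\in\overline D$ and $j\geq1$. By Proposition~\ref{quotient}, $\kappa$ is then injective on $\overline D$, and hence on a neighborhood of $\overline D$. We identify $D$ with its image in $Y$.

Near $\overline D$ the set $A_Y$ is the submanifold $\{z=\one,\ v=0\}$, so the resolution does not affect the blowup there. Let $s$ be the affine coordinate on $\PP^1$. The formulas
\begin{equation}\label{chart}
z=\one+s\alpha,\qquad v=s\beta,\qquad \alpha\in\C^5,\ \beta\in\C^2,
\end{equation}
give coordinates $(w,x,s,\alpha,\beta)$ on an open subset of $X$. Let $U\subset X$ be the set where $w$ and $x$ are as in the definition of $D$, and $|s|<1/4$, $|\alpha|<1$, $|\beta|<2$. The coordinates extend to a neighborhood of $\overline U$. Given a Hermitian form $\omega$ on $X$, there is thus a $c_1>0$ such that
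\begin{equation}\label{metric}
\omega\geq c_1\,i\,d\phi\wedge d\bar\phi\quad\text{on } U
\end{equation}
for each of the $17$ coordinate functions $\phi$.

\subsection{The iterates near a torsion point}
Fix a prime $n>5$, and let $J$ and $\xi$ be as in Lemma~\ref{arith}. In this subsection and the next, $w$ is as in the definition of $D$, and $w^{(J)}$ means $w^{(J)}(w,\xi)$.

Let $(a,b)$ be the first row of $L^J$. Then $0<b<a$ and $a\geq2^J$. Since $\xi_j\neq1$ for $0\leq j<J$, all components of $w^{(J)}$ are non-zero. By \eqref{contr}, \eqref{yL}, and \eqref{wj},
\begin{equation}\label{wJ}
|w^{(J)}|\leq2^{-J-1},\qquad
\frac{w_1^{(J)}}{w_3^{(J)}}=\Big(\frac{w_1}{w_3}\Big)^a\Big(\frac{w_2}{w_4}\Big)^b.
\end{equation}

For $z,z'\in\C^5$ with $|z-\one|<1/4$ and $|z'-\one|<1/4$ let
\[
x(z,z')=\xi\cdot(z'/z)^{1/n},\qquad S(w,z,z')=H_n\big(w,x(z,z'),z\big),
\]
where we take the principal root of each component. Then $x(z,z')^nz=z'$, so $(z,z')\mapsto(x(z,z'),z)$ is an open embedding.

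\begin{lemma}\label{local}
The mapping $S$ is well-defined and holomorphic, and
\begin{equation}\label{schwarz}
\big|S(w,z,z')-nP(w^{(J)})\big|\leq8n\max\big(|z-\one|,|z'-\one|\big).
\end{equation}
On the open set of points $(w,x(z,z'),z,v)\in D$ with $|v+S(w,z,z')|<1$, the mapping $g^n$ is holomorphic and
\begin{equation}\label{gnlocal}
g^n\big(w,x(z,z'),z,v\big)=\big(w,\,x(z,z'),\,z',\,v+S(w,z,z')\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $x=x(z,z')$. For $0\leq j\leq4$ and $0\leq l\leq n$, the numbers $|x_j|=|z_j'/z_j|^{1/n}$ and $|x_j^lz_j|=|z_j|^{1-l/n}|z'_j|^{l/n}$ are in $(1/2,2)$. Hence $(w,x,x^lz,0)\in D\subset B$. By \eqref{Hn},
\[
H_n(w,x,z)=\sum_{l=0}^{n-1}H_1(w,x,x^lz).
\]
Thus $S$ is holomorphic, and $|S|\leq n$ by \eqref{Hbound}.

We now compute $S(w,\one,\one)=\sum_j[n]_{\xi_j}P(w^{(j)}(w,\xi))$. If $j<J$, then $\xi_j$ is an $n$th root of unity different from $1$, so $[n]_{\xi_j}=0$. Since $\xi_J=1$, we have $[n]_{\xi_J}=n$, and $w^{(j)}(w,\xi)=0$ for $j>J$ by \eqref{wj}. Hence
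\[
S(w,\one,\one)=nP(w^{(J)}).
\]
Now \eqref{schwarz} follows from the Schwarz lemma, applied to $S(w,\cdot,\cdot)-S(w,\one,\one)$ on a polydisc of radius $1/4$.

The open set in the last statement is mapped by $G_n$ into $D$. By \eqref{gn}, the equality \eqref{gnlocal} therefore holds on its intersection with $B^*$, which is a dense subset. Since $g^n$ is meromorphic and the right-hand side of \eqref{gnlocal} is holomorphic, the equality holds on the whole set.
\end{proof}

\subsection{Counting sheets}

\begin{proposition}\label{lower}
There is a constant $c>0$ such that, for all primes $n>5$ and $7\leq q\leq10$,
\[
\deg_q(f^n)\geq c\,n^{-20}\,2^{n\rho(n)}.
\]
\end{proposition}

\begin{proof}
Let $U_n$ be the open set of points in $U$ near which $f^n$ is holomorphic, takes values in $U$, and satisfies $w\circ f^n=w$. Consider the holomorphic mapping
\[
\Pi=\big(w_2,\,w_3,\,w_4,\ \alpha,\ \beta,\ \alpha\circ f^n,\ \beta\circ f^n\big)\colon U_n\to\C^{17}.
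\]
Each of the first ten components of $\Pi$ is a coordinate function on $U$. Each of the first three and the last seven is the composition of a coordinate function with $f^n$. For $7\leq q\leq10$ we can thus regard $17-q$ of the components as being of the first kind and the remaining $q$ as being of the second kind. Since wedge products of semipositive $(1,1)$-forms are monotone in each factor, \eqref{metric} gives
\[
(f^n)^*\omega^q\wedge\omega^{17-q}\geq c_1^{17}\,\Pi^*dV\quad\text{on }U_n,
\]
where $dV$ is the Euclidean volume form. By the change of variables formula,
\begin{equation}\label{area}
\deg_q(f^n)\geq c_1^{17}\int_{\C^{17}}\#\Pi^{-1}(t)\,dV(t).
\end{equation}

Let $Q\subset\C^{17}$ be the polydisc of points $(w_2,w_3,w_4,\alpha,\beta,\alpha',\beta')$ with
\[
|w_i-\delta|<\frac\delta4\quad(i=2,3,4),\qquad
|\alpha|,|\alpha'|<\frac1{80n},\qquad
|\beta|<\frac1{10},\qquad|\beta'-(1,1)|<\frac1{10}.
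\]
Its volume is a constant times $n^{-20}$. We claim that each point of $Q$ has at least $a$ preimages under $\Pi$. Since $a\geq2^J=2^{n\rho(n)-1}$, the proposition follows from this claim and \eqref{area}.

To prove the claim, fix a point of $Q$ and an $a$th root of unity $\zeta$. For $u$ in the closed bidisc $K=\{u\in\C^2:\ |u-(1,1)|\leq1/2\}$ we set, using principal branches,
\begin{equation}\label{w1}
w_1=\zeta\,w_3\Big(\frac{w_4}{w_2}\Big)^{b/a}\Big(\frac{u_1}{u_2}\Big)^{1/a}.
\end{equation}
Since $0<b<a$ and $a\geq2$,
\[
\frac\delta4<\frac34\cdot\frac35\cdot\frac{\delta}{\sqrt3}\leq|w_1|\leq\frac54\cdot\frac53\cdot\sqrt3\,\delta<4\delta.
\]
Hence $w=(w_1,\ldots,w_4)$ is as in the definition of $D$. By \eqref{wJ} and \eqref{w1} we have $w_1^{(J)}/w_3^{(J)}=u_1/u_2$. With $s=nw_1^{(J)}/u_1$, and since $J\geq n-1\geq6$, we thus get
\begin{equation}\label{su}
nP(w^{(J)})=su,\qquad 0<|s|\leq n2^{-J}<1/4.
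\end{equation}
Let $z=\one+s\alpha$ and $z'=\one+s\alpha'$. Then $w$, $s$, $z$, and $z'$ depend continuously on $u\in K$. By \eqref{schwarz} and \eqref{su},
\[
S(w,z,z')=s\big(u+R(u)\big),
\]
where $R$ is continuous on $K$ and $|R|\leq8n\max(|\alpha|,|\alpha'|)\leq1/10$.

It follows that $u\mapsto\beta'-\beta-R(u)$ maps $K$ into itself. By Brouwer's theorem it has a fixed point $u$, and for this $u$ we have
\[
s\beta+S(w,z,z')=s\beta'.
\]
Let $x=x(z,z')$. Since $|s\beta|<1$ and $|s\beta'|<1$, Lemma~\ref{local} shows that $g^n$ is holomorphic and preserves $w$ near $(w,x,z,s\beta)$, and that it maps this point to $(w,x,z',s\beta')$. The mapping $X\to Y\times\PP^1$ is biholomorphic where $s\neq0$. In view of \eqref{chart}, the point $p_\zeta=(w,x,s,\alpha,\beta)$ is therefore in $U_n$, and
\[
f^n(p_\zeta)=(w,x,s,\alpha',\beta').
\]
Thus $\Pi(p_\zeta)$ is the given point of $Q$.

Finally, $p_\zeta$ determines $u$ by \eqref{su}, and then $\zeta$ by \eqref{w1}. The $a$ points $p_\zeta$ are therefore distinct, and the claim follows.
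\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $k=17$ we take $X$ and $f$ as above. Then \eqref{growth1} and \eqref{growth2} follow from Proposition~\ref{lower} and Lemma~\ref{arith}~(b).

For $k>17$ we take $X\times\PP^{k-17}$, with the sum of $\omega$ and the Fubini--Study form of volume one, and the mapping $f\times\id$. If $7\leq q\leq k-7$, then there is a $q_0$ with $7\leq q_0\leq10$ and $0\leq q-q_0\leq k-17$. Expanding the integrand into non-negative terms gives
\[
\deg_q\big((f\times\id)^n\big)\geq\deg_{q_0}(f^n).
\]
Hence \eqref{growth1} and \eqref{growth2} hold in this case as well. Either of them implies that the $q$th dynamical degree is infinite.
\end{proof}

\section{Pullback of positive closed currents}\label{sec:currents}

We finish by applying Theorem~\ref{main} to the integration currents of the graphs of the iterates.

\begin{proof}[Proof of Corollary~\ref{cor}]
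Let $X$ and $f$ be as in Theorem~\ref{main}. Let $Z=X\times X$, with the product metric, and let $\varphi=f\times\id_X$. Choose a dense Zariski open set $X'\subset X$ on which $f$ is an open embedding, and let $Z'=X'\times X$.

Let $\mathcal G_n\subset Z$ be the graph of $f^n$. The mass of its integration current $[\mathcal G_n]$ is
\[
m_n=\sum_{q=0}^k\binom kq\deg_q(f^n).
\]
We have $(\varphi|_{Z'})^*[\mathcal G_n]=[\mathcal G_{n+1}]|_{Z'}$. This current has mass $m_{n+1}$, since $\mathcal G_{n+1}$ is irreducible and meets $Z'$.

By Theorem~\ref{main} the quotients $m_{n+1}/m_n$ are unbounded. Choose $n_j$ such that $m_{n_j+1}\geq2^jm_{n_j}$, and let
\[
\mu=\sum_{j\geq1}\frac{[\mathcal G_{n_j}]}{2^j\,m_{n_j}}.
\]
Then $\mu$ is a positive closed current of mass $1$ on $Z$. The pullback under $\varphi|_{Z'}$ of each term has mass at least $1$, so $(\varphi|_{Z'})^*\mu$ has infinite mass.
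\end{proof}

\end{document}
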